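\documentclass[reqno,centertags,a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle} \newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}\newcommand{\gs}{\gtrsim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{satz}{Theorem}

\begin{document}

\title[An elementary proof of GWP below $L^2$ for gKdV-3]
{An elementary proof of global well-posedness below $L^2$ for the gKdV-3 equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the theorem of Gr\"unrock, Panthee and Silva
that gKdV-3 is globally well-posed for large real data in $H^s(\R)$,
$s>-\frac{1}{42}$, including their growth bound. The local theory and the almost
conservation law both come from one five-linear inequality, which is proved by
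Cauchy-Schwarz and a change of variables.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GPS}, Gr\"unrock, Panthee and Silva showed that the Cauchy problem for the
quartic Korteweg-de Vries equation (gKdV-3),
\begin{equation}\label{gkdv3}
u_t + u_{xxx} \pm (u^4)_x=0,\qquad u(0)=u_0 ,
\end{equation}
is globally well-posed for real data of any size in $H^s(\R)$, $s>-\frac{1}{42}$.
Local well-posedness is due to Kenig, Ponce and Vega \cite{KPV93} for
$s\ge\frac1{12}$, to Gr\"unrock \cite{G05} for $s>-\frac16$, and to Tao \cite{T07}
in the critical space $\dot H^{-\frac16}$. For $s\ge0$ the solutions are global
because the $L^2$-norm is conserved. Correia \cite{C} has since lowered the global
threshold to $-\frac1{24}$ by means of a second modified energy.

\vspace{0.3cm}

Both results below $L^2$ use the $I$-method of Colliander, Keel, Staffilani,
Takaoka and Tao \cite{Q1}, \cite{Q4} in the spaces $X_{s,b}$. The proof in
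\cite{GPS} takes its local theory from the four-linear estimate of \cite{G05} and an
interpolation lemma of \cite{Q5}. It then needs a second four-linear estimate,
obtained from the Kato smoothing, maximal function, Strichartz and bilinear Airy
estimates by distinguishing cases in the frequencies and modulations. In \cite{C}
the latter estimate is recovered, with an $\eps$-loss, from the frequency-restricted
estimates of Correia, Oliveira and Silva \cite{COS}, which require a case analysis of
the resonance function.

In this note we keep the $I$-method and replace all of these tools by Lemma
\ref{five} below, an inequality for five functions of one variable. Its proof rests
on the following observation. If five frequencies with sum zero are ordered by size,
then the third is trapped between the second and the fourth, in a set whose length
cancels the only Jacobian that can degenerate. The inequality gives the local theory
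for all $s>-\frac16$ as well as the decay of the energy increments. We use no result
from the literature on dispersive equations, no frequency decomposition and no
interpolation.

\vspace{0.3cm}

Several ingredients have precedents. Schur-type tests for multilinear forms appear in
\cite{T01}, and their reduction to level sets of the resonance function is the theme
of \cite{COS}. Lemma \ref{five} is a scale invariant, loss-free form of an estimate
from \cite[Proposition 6]{COS} and a relative of \cite[Lemma 2]{GPS}; our
contribution is the choice of weight that proves it in one step. The change of
variables \eqref{jac} is the one behind the bilinear estimate of \cite{G05}. That five
frequencies with sum zero cannot have nearly equal moduli is also exploited by Koch
and Marzuola \cite{KM}. Superpositions of modulated free waves are familiar from the
transfer principle \cite[Lemma 2.3]{GTV}. The symmetrisation of the energy increment
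comes from \cite{Q4}, and the multiplier bound \eqref{symbol} is essentially in
\cite{C}. Our aim is simplicity only: we do not reach the range $s>-\frac1{24}$
of \cite{C}.

\section{Local solutions, an averaged decay estimate, and the main theorem}

Let $-\frac16<s\le0$ and $N\ge1$. Constants depend on $s$ only, and the Fourier
transform is unitary. We put
\[m(\xi)=\max(1,|\xi|/N)^s,\qquad \widehat{I_Nf}=m\widehat f,\qquad
\|f\|_N=\|I_Nf\|_{L^2},\]
so that $\|f\|_{H^s}\le\|f\|_N\le 2N^{-s}\|f\|_{H^s}$. We write
$U(t)=e^{-t\partial_x^3}$, and $P_K$ for the sharp projection onto the frequencies
$|\xi|\le K$.

Let $Y$ be the Banach space of all $u$ of the form
\begin{equation}\label{Y}
\widehat u(t,\xi)=\int_\R e^{it(\xi^3+\sigma)}g(\sigma,\xi)\,d\sigma,\qquad
\|u\|_Y:=\int_\R\|m\,g(\sigma,\cdot)\|_{L^2}\,d\sigma<\infty .
\end{equation}
The function $g$, which is determined by $u$, will be called its density. Clearly
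$Y\subset C(\R,H^s)$ with $\sup_t\|u(t)\|_N\le\|u\|_Y$, time translations are
isometries of $Y$, and $P_Ku\to u$ in $Y$ as $K\to\infty$. We call $u$
\emph{band-limited} if $u=P_Ku$ for some $K$.

For a function $h$ of time let $\|h\|_W=(2\pi)^{-\frac12}\|\widehat h\|_{L^1}$. This
norm is invariant under translations, dilations and multiplication by $e^{it\theta}$.
Fix a real $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[-2,2]$, and set
$\eta_\delta(t)=\eta(t/\delta)$ for $\delta>0$. Then
\begin{equation}\label{lin}
\|\eta_\delta(t)U(t)f\|_Y=C_0\|f\|_N,\qquad C_0:=\|\eta\|_W\ge1 .
\end{equation}
For band-limited $u_1,\dots,u_4\in Y$ define
\[D_\delta(u_1,\dots,u_4)(t)=\eta_\delta(t)\int_0^tU(t-t')\,
\partial_x(u_1u_2u_3u_4)(t')\,dt'.\]
In the next section (Corollary \ref{cor}) we prove that
\begin{equation}\label{duh}
\|D_\delta(u_1,\dots,u_4)\|_Y\ls\kappa\prod_{j=1}^4\|u_j\|_Y,\qquad
\kappa:=\delta^{\frac16}\big(1+(N^3\delta)^s\big),
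\end{equation}
and that for band-limited $v\in Y$ and $\chi\in C_c(\R)$
\begin{equation}\label{flux}
\Big|\iint\chi(t)\,(I_N^2v)\,\partial_x(v^4)\,dx\,dt\Big|
\ls N^{-\frac12}\|\chi\|_W\|v\|_Y^5 .
\end{equation}
By \eqref{duh}, $D_\delta$ extends continuously to $Y^4$. Note that $\kappa\to0$ as
$\delta\to0$, since $s>-\frac16$.

By a \emph{solution} of gKdV-3 on an interval we mean a real-valued function which,
in a relative neighbourhood of each time, agrees with an element of $Y$ and satisfies
\[u(t)=U(t-t_0)u(t_0)\mp\lim_{K\to\infty}\int_{t_0}^tU(t-t')\,
\partial_x(P_Ku)^4(t')\,dt'\]
for all $t,t_0$ in that neighbourhood. The limit exists in $H^s$ by \eqref{duh}, and
it involves $u$ only between $t_0$ and $t$.

\begin{lemma}\label{lwp}
There is $\eps_0>0$ with the following property. If $u_0$ is real,
$\|u_0\|_N\le R$ and $\kappa R^3\le\eps_0$, then there is $u\in Y$ with
$\|u\|_Y\le2C_0R$ which solves \eqref{gkdv3} on $[-2\delta,2\delta]$ and depends
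Lipschitz continuously on $u_0$. Moreover, two solutions on an interval which agree
at one time are identical.
\end{lemma}

Proof: By \eqref{lin} and \eqref{duh}, for small $\eps_0$ the map
\[\mathcal Tu=\eta_\delta(t)U(t)u_0\mp D_\delta(u,u,u,u)\]
sends the ball of real $u$ with $\|u\|_Y\le2C_0R$ into itself, with Lipschitz
constant at most $\frac12$. This gives existence and Lipschitz dependence.

Let $u,v$ be two solutions that agree at some time, say $t=0$. Near $0$ they are
restrictions of elements of $Y$, denoted by the same letters. Let $J$ be the part of
their interval in $[-\delta,\delta]$, with $\delta$ small, and let $d$ be the infimum
of $\|z\|_Y$ over all $z\in Y$ with $z=u-v$ on $J$. For any such $z$ we have
\[u-v=\mp\big(D_\delta(z,u,u,u)+D_\delta(z,u,u,v)+D_\delta(z,u,v,v)
+D_\delta(z,v,v,v)\big)\quad\text{on }J.\]
Hence $d\ls\kappa(\|u\|_Y+\|v\|_Y)^3d$, which forces $d=0$ for small $\delta$. The
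set of times where $u=v$ is therefore open, and it is closed by continuity.
$\hfill\Box$

\vspace{0.3cm}

We state the decay estimate for time averages of $\|u(t)\|_N^2$. This avoids a sharp
time cutoff, whose $W$-norm would be infinite.

\begin{lemma}\label{decay}
If $u$ is the solution from Lemma \ref{lwp} and $|t_0|\le\delta$, then
\[\Big|\frac1\delta\int_{t_0}^{t_0+\delta}\|u(t)\|_N^2\,dt
-\frac1\delta\int_{t_0-\delta}^{t_0}\|u(t)\|_N^2\,dt\Big|\le C_1N^{-\frac12}R^5 .\]
\end{lemma}

Proof: The map $P_K\mathcal T$ is a contraction of the same ball as $\mathcal T$. Its
fixed point $v$ satisfies $v-u=P_K(\mathcal Tv-\mathcal Tu)+(P_Ku-u)$, so
$\|v-u\|_Y\le2\|P_Ku-u\|_Y\to0$ as $K\to\infty$. It thus suffices to prove the bound
for $v$. Now $v=P_Kv$ is a classical solution of $v_t+v_{xxx}\pm P_K(v^4)_x=0$ on
$[-2\delta,2\delta]$, whence
\[\frac{d}{dt}\|v(t)\|_N^2=\mp2\int(I_N^2v)\,\partial_x(v^4)\,dx .\]
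Multiply by the tent function $\chi(t)=\max(0,1-|t-t_0|/\delta)$ and integrate in
$t$. After an integration by parts, the left side is the difference of the two
averages. The right side is $O(N^{-\frac12}R^5)$ by \eqref{flux}, because
$\|\chi\|_W$ is finite and independent of $t_0$ and $\delta$. $\hfill\Box$

\begin{satz}\label{main}
Let $-\frac1{42}<s\le0$ and let $u_0\in H^s(\R)$ be real. For every $T>0$ the problem
\eqref{gkdv3} has a unique solution $u$ on $[0,T]$, and
\begin{equation}\label{growth}
\sup_{0\le t\le T}\|u(t)\|_{H^s}\ls
\Big(\lb T\rb\,\lb\|u_0\|_{H^s}\rb^{21}\Big)^{\frac{-2s}{1+42s}}\|u_0\|_{H^s}.
\end{equation}
The map $u_0\mapsto u\in C([0,T],H^s)$ is Lipschitz continuous on bounded sets.
\end{satz}

Proof: Let $\|u_0\|_{H^s}\le A$ with $A>0$. With a large constant $L\ge1$, define
$N$, $R$ and $\delta$ by
\[N^{\frac12+21s}=L\lb T\rb\lb A\rb^{21},\qquad R=8C_0N^{-s}A,\qquad
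2\delta^{\frac16}R^3=\eps_0 .\]
Here $N\ge1$, since $\frac12+21s>0$. As $\delta\sim R^{-18}$, we have
\[N^{-\frac12}R^3(1+T/\delta)\ls N^{-\frac12-3s}A^3+TN^{-\frac12-21s}A^{21}\ls L^{-1}.\]
So we can fix $L$ such that
\begin{equation}\label{choice}
(N^3\delta)^{\frac16}=\tfrac12\eps_0N^{\frac12}R^{-3}\ge1
\qquad\text{and}\qquad C_1N^{-\frac12}R^3\,T/\delta\le\tfrac34 .
\end{equation}
The first inequality gives $\kappa R^3\le\eps_0$, so Lemmas \ref{lwp} and \ref{decay}
apply to all real data of norm $\|\cdot\|_N\le R$.

Let $E_k$ denote the average of $\|u(t)\|_N^2$ over $[k\delta,(k+1)\delta]$. We show
by induction on $0\le k\le T/\delta$ that $u$ exists on $[0,(k+1)\delta]$, satisfies
$\|u(t)\|_N\le2C_0R$ there, and that
\begin{equation}\label{ind}
E_k\le\tfrac14R^2+kC_1N^{-\frac12}R^5 .
\end{equation}
For $k=0$ this follows from Lemma \ref{lwp} with $R/(4C_0)\ge\|u_0\|_N$ in place of
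$R$. Suppose it holds for $k-1$. Then $E_{k-1}\le R^2$ by \eqref{choice}, so there is
$t_*\in[(k-1)\delta,k\delta]$ with $\|u(t_*)\|_N\le R$. Lemma \ref{lwp}, started at
time $t_*$, gives a solution of norm at most $2C_0R$ on
$[t_*-2\delta,t_*+2\delta]\supset[(k-1)\delta,(k+1)\delta]$. By uniqueness it
continues $u$. Lemma \ref{decay} with $t_0=k\delta-t_*$ yields
$E_k\le E_{k-1}+C_1N^{-\frac12}R^5$, which completes the induction.

Thus $\|u(t)\|_{H^s}\le\|u(t)\|_N\le 2C_0R\ls N^{-s}A$ on $[0,T]$, and
$A=\|u_0\|_{H^s}$ gives \eqref{growth} (the case $u_0=0$ is trivial). The bound
$2C_0R$ is the same for all data with $\|u_0\|_{H^s}\le A$, so Lipschitz dependence
follows from finitely many applications of Lemma \ref{lwp}. $\hfill\Box$

\vspace{0.3cm}

\emph{Remarks.} (i) This contains \cite[Theorem 1]{GPS}. The implicit constant in the
growth bound there depends on $\|u_0\|_{H^s}$ through the scaling parameter, and
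\eqref{growth} makes the dependence explicit. By Cauchy-Schwarz in $\sigma$ we have
$X_{s,b}\subset Y$ for $b>\frac12$, so the local solutions of \cite{G05}, \cite{GPS}
coincide with ours. Their lifespan is controlled by the $H^s$-norm, so by
\eqref{growth} they also continue in their own class to $[0,T]$.

(ii) As in \cite{GPS}, the growth bound concerns nonpositive $s$. The known global
well-posedness in $H^r$, $r>0$, follows from the case $s=0$ in the usual way: the
proof of \eqref{duh} uses only the moduli of the densities, and
$\lb\xi_1+\dots+\xi_4\rb^r\ls_r\sum_j\lb\xi_j\rb^r$, so $H^r$-regularity persists on
time steps that depend only on $r$ and the $L^2$-norm.

\section{The five-linear inequality}

Let $\Gamma$ be the hyperplane $\xi_1+\dots+\xi_5=0$ in $\R^5$. It carries the
Lebesgue measure in any four of the five coordinates; the choice is immaterial. On
$\Gamma$ we put
\[\Phi=\xi_1^3+\dots+\xi_5^3,\qquad \mu=\max_j|\xi_j| .\]
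If all variables except $\xi_i$ and $\xi_j$ are fixed, then so is $\xi_i+\xi_j$, and
$\Phi$ is a polynomial in $\xi_i$ of degree at most two with derivative
$3(\xi_i^2-\xi_j^2)$. It has at most two intervals of monotonicity, so for
$0\le\phi\in L^1(\R)$
\begin{equation}\label{jac}
\int_\R\phi(\Phi)\,|\xi_i^2-\xi_j^2|\,d\xi_i\le\tfrac23\|\phi\|_{L^1}.
\end{equation}

\begin{lemma}\label{five}
For nonnegative $\phi\in L^1(\R)$ and $f_1,\dots,f_5\in L^2(\R)$,
\[\int_\Gamma\mu^{\frac32}\,\phi(\Phi)\prod_{j=1}^5f_j(\xi_j)
\ls\|\phi\|_{L^1}\prod_{j=1}^5\|f_j\|_{L^2}.\]
\end{lemma}

Proof: By symmetry it suffices to integrate over the set $\Omega\subset\Gamma$ where
$|\xi_1|\ge\dots\ge|\xi_5|$; we discard the null set $|\xi_2|=|\xi_4|$. On $\Omega$ we
have $|\xi_1|\le4|\xi_2|$. Also, three of the five frequencies have the same sign and
are balanced by the other two, so $3|\xi_5|\le2|\xi_1|$. Therefore
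\begin{equation}\label{geo}
|\xi_1|^3\ls(\xi_1^2-\xi_5^2)(|\xi_2|+|\xi_4|).
\end{equation}
By Cauchy-Schwarz, the square of the integral over $\Omega$ is at most $Q_1Q_2$, where
\begin{align*}
Q_1&=\int_\Omega\phi(\Phi)\,(\xi_2^2-\xi_4^2)\,f_1(\xi_1)^2f_3(\xi_3)^2f_5(\xi_5)^2,\\
Q_2&=\int_\Omega\phi(\Phi)\,\frac{|\xi_1|^3}{\xi_2^2-\xi_4^2}\,f_2(\xi_2)^2f_4(\xi_4)^2 .
\end{align*}
In $Q_1$ we fix $\xi_1,\xi_3,\xi_5$ and integrate first in $\xi_2$. By \eqref{jac},
\[Q_1\le\|\phi\|_{L^1}\|f_1\|_{L^2}^2\|f_3\|_{L^2}^2\|f_5\|_{L^2}^2 .\]
In $Q_2$ we use \eqref{geo}, fix $\xi_2,\xi_3,\xi_4$ and integrate first in $\xi_1$.
Again by \eqref{jac},
\[Q_2\ls\|\phi\|_{L^1}\iint_{|\xi_4|<|\xi_2|}
\frac{f_2(\xi_2)^2f_4(\xi_4)^2}{|\xi_2|-|\xi_4|}
\Big(\int_{|\xi_4|\le|\xi_3|\le|\xi_2|}d\xi_3\Big)\,d\xi_2\,d\xi_4 .\]
The inner integral equals $2(|\xi_2|-|\xi_4|)$, so
$Q_2\ls\|\phi\|_{L^1}\|f_2\|_{L^2}^2\|f_4\|_{L^2}^2$. $\hfill\Box$

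\begin{kor}\label{cor}
The estimates \eqref{duh} and \eqref{flux} hold for $-\frac16<s\le0$.
\end{kor}

Proof: All functions are band-limited, which justifies the changes in the order of
integration below. Write $m_j=m(\xi_j)$. Since $m(\xi)$ is nonincreasing and
$|\xi|m(\xi)$ is increasing in $|\xi|$, we have for every $i$
\begin{equation}\label{symbol}
\frac{|\xi_i|\,m_i^2}{m_1\cdots m_5}\le\frac{\mu}{m(\mu)^3}=\mu^{\frac32}w(\mu),
\qquad w(\mu):=\max\big(\mu^{-\frac12},\,N^{3s}\mu^{-\frac12-3s}\big).
\end{equation}
The function $w$ is decreasing because $s>-\frac16$, and $w(N)=N^{-\frac12}$.

\vspace{0.2cm}

We begin with \eqref{flux}. Let $g$ be the density of $v$. By Plancherel's theorem and
symmetrisation, the integral in \eqref{flux} is a constant multiple of
\[\int_{\R^5}\int_\Gamma M\,\widehat\chi(-\Phi-\sigma_1-\dots-\sigma_5)
\prod_{j=1}^5g(\sigma_j,\xi_j)\;d\sigma_1\cdots d\sigma_5,\qquad
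M=\sum_{j=1}^5\xi_jm_j^2 .\]
If $\mu\le N$, then $M=\sum_j\xi_j=0$. Hence \eqref{symbol} gives
$|M|\le5N^{-\frac12}\mu^{\frac32}m_1\cdots m_5$ on all of $\Gamma$. Apply Lemma
\ref{five} with $f_j=m|g(\sigma_j,\cdot)|$ and $\phi$ a reflected translate of
$|\widehat\chi|$. Integration in $\sigma_1,\dots,\sigma_5$ yields \eqref{flux}.

\vspace{0.2cm}

For \eqref{duh}, define $k(\tau,\theta)$ by
\[\int_\R e^{it\tau}k(\tau,\theta)\,d\tau=\eta_\delta(t)\int_0^te^{it'\theta}\,dt'.\]
The right side equals both $t\eta_\delta(t)\int_0^1e^{irt\theta}dr$ and
$\eta_\delta(t)(e^{it\theta}-1)/(i\theta)$. Taking $W$-norms, we find
\begin{equation}\label{kernel}
\int_\R|k(\tau,\theta)|\,d\tau\ls\min(\delta,|\theta|^{-1}).
\end{equation}
Let $g_j$ be the density of $u_j$, and write $\xi_5=-\xi$ and
$\sigma=\sigma_1+\dots+\sigma_4$. Then $D_\delta(u_1,\dots,u_4)$ has the density
\[G(\tau,\xi)=c\,\xi\int_{\R^4}\int_{\xi_1+\dots+\xi_4=\xi}k(\tau,\Phi+\sigma)
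\prod_{j=1}^4g_j(\sigma_j,\xi_j)\;d\sigma_1\cdots d\sigma_4 .\]
Since $|\Phi|\le5\mu^3$ and $w$ is decreasing,
\[w(\mu)\ls\psi(\Phi),\qquad
\psi(\omega):=|\omega|^{-\frac16}+N^{3s}|\omega|^{-\frac16-s}.\]
We test $mG(\tau,\cdot)$ against a unit vector of $L^2$, use \eqref{symbol} with
$i=5$, and apply Lemma \ref{five} with
$\phi(\omega)=\psi(\omega)|k(\tau,\omega+\sigma)|$. This gives
\[\|mG(\tau,\cdot)\|_{L^2}\ls\int_{\R^4}
\Big(\int_\R\psi(\omega)|k(\tau,\omega+\sigma)|\,d\omega\Big)
\prod_{j=1}^4\|mg_j(\sigma_j,\cdot)\|_{L^2}\;d\sigma_1\cdots d\sigma_4 .\]
Integrating in $\tau$ and using \eqref{kernel}, we obtain
\[\|D_\delta(u_1,\dots,u_4)\|_Y\ls\prod_{j=1}^4\|u_j\|_Y\cdot
\sup_{\sigma\in\R}\int_\R\psi(\omega)\min(\delta,|\omega+\sigma|^{-1})\,d\omega .\]
Finally, for $0<a<1$ put $F_a(\omega)=|\omega|^{-a}\min(\delta,|\omega|^{-1})$, so
that $\int F_a=c_a\delta^a$. Both factors of $F_a$ are nonincreasing in $|\omega|$,
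hence
\[|\omega|^{-a}\min(\delta,|\omega+\sigma|^{-1})\le F_a(\omega)+F_a(\omega+\sigma).\]
With $a=\frac16$ and $a=\frac16+s$, the supremum above is therefore
$\ls\delta^{\frac16}+N^{3s}\delta^{\frac16+s}=\kappa$, which is \eqref{duh}.
$\hfill\Box$

\end{document}
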